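\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title[Conullity two and nonnegative curvature]{Manifolds with conullity at most two\\ and nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact $n$-manifolds with nonnegative scalar curvature whose curvature tensor has nullity at least $n-2$. Florit and Ziller classified the geometric graph manifolds among them, and conjectured that there are no others. We disprove the conjecture and treat the whole class. The universal cover always splits off a Euclidean factor of codimension three. In dimension three, every spherical space form carries such a metric which is not a geometric graph manifold metric. Hence a closed 3-manifold admits a metric with Ricci eigenvalues $(\lambda,\lambda,0)$, $\lambda\ge0$, if and only if it admits one with nonnegative Ricci curvature.
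\end{abstract}
\maketitle

The \emph{conullity} of a Riemannian manifold $M^n$ at a point $p$ is the codimension of $\{X\in T_pM: R(X,\cdot)=0\}$. If it is at most two everywhere, $M^n$ is called a \emph{CN2 manifold}. In dimension three this means that the Ricci tensor has eigenvalues $(\lambda,\lambda,0)$ for a function $\lambda$. The simplest examples are the \emph{twisted cylinders}, i.e., the free isometric quotients $(L^2\times\R^{n-2})/G$ where $L^2$ is a surface. Gluing these along compact flat totally geodesic hypersurfaces produces the \emph{geometric graph manifolds} of Florit and Ziller.

They proved in \cite{fz2} that each component of the nonflat set of a compact CN2 manifold is a twisted cylinder. They also proved that the manifold is a geometric graph manifold if and only if the nullity foliation has a \emph{full extension}, i.e., a parallel extension with complete leaves to a dense open set whose components form a locally finite family. In \cite{fz1} they classified the compact geometric graph manifolds with nonnegative scalar curvature: the universal cover splits off $\R^{n-3}$, and the 3-dimensional ones with irreducible universal cover are lens spaces or prism manifolds. Examples on lens spaces were also given by Bettiol and Schmidt \cite{bs}. Finally, Florit and Ziller conjectured that every compact CN2 manifold with nonnegative or nonpositive scalar curvature is a geometric graph manifold; see \cite[Conjecture 2]{fz2} and the introduction of \cite{fz1}.

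We will see that this is false for both signs. It is therefore natural to ask what the classification becomes without the graph structure. Our first result is that the reduction to dimension three, Theorem A in \cite{fz1}, needs no such structure, and is a special case of a sharp statement for any conullity.

\begin{main}\label{A}
The universal cover of a compact CN2 manifold $M^n$ with nonnegative scalar curvature is isometric to $\R^n$, $\Sph^2\times\R^{n-2}$ or $\Sph^3\times\R^{n-3}$, where the sphere has a CN2 metric of nonnegative curvature.

More generally, let $M^n$ be compact, with nonnegative curvature operator and conullity at most $m$ everywhere. Then $\tilde M^n=Q^k\times\R^{n-k}$ isometrically, with $Q^k$ compact and $k\le 3\lfloor m/2\rfloor$.
\end{main}

The bound is attained by products of CN2 3-spheres. For $m\le3$ the curvature assumption is equivalent to nonnegative sectional curvature, and we get $k\le 3$. Splitting results for constant conullity two, and for constant conullity three in dimension four, are due to Brooks \cite{br}. In Theorem \ref{A} the nullity may jump arbitrarily. The proof rests on the monotonicity of the total Lipschitz--Killing curvatures under the Ricci flow.

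\medskip

In dimension three, on the other hand, the answer changes. Our main purpose is to prove the following.

\begin{main}\label{B}
Every 3-dimensional spherical space form admits a CN2 metric with nonnegative scalar curvature which is not a geometric graph manifold metric. In particular, its nonflat set has no full extension.
\end{main}

This includes the Poincar\'e homology sphere and all the other tetrahedral, octahedral and icosahedral space forms, none of which occurs in \cite{fz1}. By Hamilton \cite[Theorem 1.2]{h}, a closed 3-manifold with nonnegative Ricci curvature is diffeomorphic to a quotient of $\Sph^3$, $\Sph^2\times\R$ or $\R^3$ by isometries of the standard metric. The last two metrics are CN2, so we obtain the complete list of diffeomorphism types:

\begin{cor*}
A closed 3-manifold admits a metric with Ricci eigenvalues $(\lambda,\lambda,0)$, for some function $\lambda\ge0$, if and only if it admits a metric with nonnegative Ricci curvature.
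\end{cor*}

The metrics in Theorem \ref{B} are flat outside four thin solid tori. They are obtained by smoothing the following singular ones.

\begin{main}\label{C}
Every 3-dimensional spherical space form admits a Euclidean cone metric whose singular set is a link with four components and whose cone angles are all less than $2\pi$.
\end{main}

Three of the components are Seifert fibers. The fourth lies over the Fagnano billiard trajectory of an acute triangle, and its cone angle is just below $2\pi$. We obtain the metric by deforming a collapsed structure modelled on the Heisenberg group.

The idea of regenerating cone structures from collapsed ones comes from the proof of the orbifold theorem; see \cite{chk}. It was developed, for hyperbolic structures, by Porti \cite{p1,p2} and Danciger \cite{d}. Smoothing a cone singularity is also standard \cite{gt}, and Zhou \cite{z} combined it with the Ricci flow to study the topology of Euclidean cone manifolds. Noncompact Euclidean cone manifolds with angles less than $2\pi$ were studied by Cooper and Porti \cite{cp}.

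\medskip

Section \ref{prelim} collects what we need about cone manifolds, and gives the simplest counterexamples to the conjecture. Theorem \ref{A} is proved in Section \ref{split}, and Theorems \ref{B} and \ref{C} in Section \ref{three}.

\section{Preliminaries}\label{prelim}

We will use the classification of Florit and Ziller in the following form.

\begin{theorem}[{\cite[Theorem B and Section 3]{fz1}}]\label{fz}
A compact geometric graph 3-manifold with nonnegative scalar curvature and irreducible universal cover is the disjoint union of either a torus and two twisted cylinders, or a one-sided Klein bottle and one twisted cylinder. The torus or Klein bottle consists of flat points. Each cylinder has the form $(D\times\R)/\Z$, where $D$ is the interior of a disk with geodesic boundary, and the generator acts by an orientation preserving isometry of $D$ and a nontrivial translation of $\R$.
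\end{theorem}

Consider the flat metric $dr^2+r^2d\phi^2+dt^2$ on $(0,\infty)\times\R^2$, and a lattice $\Lambda$ in the $(\phi,t)$-plane which contains a primitive vector $(\Theta,0)$, $\Theta>0$. The metric completion of the quotient by $\Lambda$ is an open solid torus
$$Y_\Lambda=(C_\Theta\times\R)/\Z,$$
where $C_\Theta$ is the 2-dimensional cone of angle $\Theta$. The generator acts on $C_\Theta$ by a rotation, called the \emph{twist}. The twist is trivial if and only if $\phi(\Lambda)\subset\Theta\Z$. By a \emph{Euclidean cone metric} on a closed orientable 3-manifold we mean a metric which is flat outside a link, and which near each component is isometric to a neighborhood of the core of some $Y_\Lambda$.

\begin{lem}\label{smooth}
A Euclidean cone metric with all cone angles less (resp. greater) than $2\pi$ can be changed, in a thin tube around the link, into a smooth CN2 metric with nonnegative (resp. nonpositive) curvature. Its nonflat set is a tubular neighborhood of the link. Each component of the link is a closed geodesic tangent to the nullity, whose holonomy is trivial if and only if the twist is.
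\end{lem}
\begin{proof}
Let $\Theta<2\pi$ and let $r_1>0$ be small. Choose a smooth metric $dr^2+f(r)^2d\varphi^2$ on $\R^2$, with positive curvature for $r<r_1$ and with $f'=\Theta/2\pi$ for $r\ge r_1$. Outside a small disk it is isometric to the complement of a small disk in $C_\Theta$, equivariantly with respect to rotations. So it can replace $C_\Theta$ in $(C_\Theta\times\R)/\Z$. For $\Theta>2\pi$ use negative curvature instead.
\end{proof}

Applied to a classical orbifold, this already disproves the conjecture.

\begin{prop}\label{eight}
The sphere $\Sph^3$ admits a CN2 metric with nonnegative curvature, and some closed hyperbolic 3-manifolds admit CN2 metrics with nonpositive curvature, which are not geometric graph manifold metrics.
\end{prop}
\begin{proof}
The sphere has a Euclidean cone metric with angle $2\pi/3$ along the figure eight knot; see \cite{chk}. Its smoothing has connected nonflat set. But in Theorem \ref{fz} the sphere must be the union of a torus and two cylinders. Both cylinders contain nonflat points by Gauss--Bonnet, so the nonflat set would be disconnected.

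For $p\ge4$, the $p$-fold cyclic branched cover $M_p$ of this knot is a hyperbolic manifold \cite{hkm}. The lifted cone metric has angle $2\pi p/3>2\pi$, so its smoothing has nonpositive curvature. If it were a geometric graph manifold, it would either be a single twisted cylinder or contain a compact flat totally geodesic surface. In both cases the Hadamard manifold $\tilde M_p$ would contain an isometrically embedded Euclidean plane. This is impossible, since $\tilde M_p$ is quasi-isometric to hyperbolic space.
\end{proof}

We will construct cone metrics from their holonomy, by means of two standard lemmas. The first is the Ehresmann--Thurston principle.

\begin{lem}\label{et}
Let $N$ be a compact 3-manifold with boundary, and let $\hol_\e\colon\pi_1(N)\to\operatorname{Aff}(\R^3)$ be homomorphisms depending continuously on $\e\ge0$. If $\dev_0\colon\tilde N\to\R^3$ is a $\hol_0$-equivariant immersion, then for small $\e$ there are $\hol_\e$-equivariant immersions $\dev_\e$ which converge to $\dev_0$ in $C^1$ on compact sets.
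\end{lem}
\begin{proof}
Choose a smooth function $\chi\ge0$ on $\tilde N$ with compact support whose translates add up to $1$, and set
$$\dev_\e(p)=\sum_{\gamma\in\pi_1(N)}\chi(\gamma^{-1}p)\,\hol_\e(\gamma)\big(\dev_0(\gamma^{-1}p)\big).$$
This is equivariant because affine maps preserve convex combinations, and it agrees with the given map for $\e=0$. For small $\e$ it is an immersion on a compact fundamental domain, and hence everywhere.
\end{proof}

The \emph{radial field} of a line $a$ in Euclidean space is $p\mapsto p-\operatorname{pr}_a(p)$, where $\operatorname{pr}_a$ is the orthogonal projection. By a \emph{screw motion} about $a$ we mean a rotation about $a$ followed by a translation along $a$, either of which may be trivial.

\begin{lem}\label{fill}
Let $T$ be a boundary torus of a flat 3-manifold $N$, and suppose that the holonomy of $\pi_1(T)$ consists of screw motions about a line $a$. Suppose also that the developed universal cover $\tilde T$ avoids $a$, and that the radial field of $a$ is transverse to it and points into $N$. Let $\phi(\gamma)$ and $t(\gamma)$ be the total change of the cylindrical coordinates about $a$ along $\gamma\in\pi_1(T)$. Then $(\phi,t)$ maps $\pi_1(T)$ isomorphically onto a lattice $\Lambda$.

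If $\gamma$ is primitive and $t(\gamma)=0$, then the metric extends to the Dehn filling of $N$ along $\gamma$, where it is modelled on $Y_\Lambda$ and has cone angle $|\phi(\gamma)|$.
\end{lem}
\begin{proof}
The cylindrical coordinates lift to a map $(\phi,t)\colon\tilde T\to\R^2$. It is a local diffeomorphism by transversality, and $\pi_1(T)$ acts on the target by translations. The Euclidean metric thus pulls back to a metric on the compact surface $T$. This metric is complete, so the map is a diffeomorphism and $\Lambda$ is a lattice. Consequently $T$ embeds in $Y_\Lambda$ as the graph of a positive function $r(\phi,t)$, and a collar of $T$ in $N$ embeds isometrically on the outer side of this graph. Now attach the solid torus bounded by the graph.
\end{proof}

Finally, we recall the Seifert description of the space forms; see \cite{or,sc}. Let $P$ be a pair of pants. In $P\times S^1$, denote the fiber by $h$ and the oriented boundary curves of a section by $q_1,q_2,q_3$. Given $r_i=\beta_i/\alpha_i$ in lowest terms, with $\alpha_i\ge1$, let $M(r_1,r_2,r_3)$ be the Dehn filling along the curves $q_i^{\alpha_i}h^{-\beta_i}$. Its diffeomorphism type depends only on the $r_i$ modulo $1$ and on $e=r_1+r_2+r_3$.

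Every spherical space form arises in this way, with $e\ne0$ and with $(\alpha_1,\alpha_2,\alpha_3)$ equal to $(1,1,\alpha)$, $(2,2,\alpha)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In all these cases $\sum_i1/\max(\alpha_i,2)>1$. Hence the conditions
\begin{equation}\label{angles}
A_1+A_2+A_3=\pi,\qquad 0<A_i<\pi/\max(\alpha_i,2)
\end{equation}
define a nonempty open set of angles of acute triangles.

\section{A monotone integral and the proof of Theorem \ref{A}}\label{split}

In this section we identify vectors with 1-forms, and 2-forms with skew-symmetric endomorphisms. If the curvature operator $\mathcal R$ is nonnegative, we can write it at each point as $\mathcal R=\sum_a\omega_a\otimes\omega_a$, where the 2-forms $\omega_a$ span its image. For $j\ge1$ set
\begin{align*}
L_j&=\sum_{a_1,\dots,a_j}|\omega_{a_1}\wedge\dots\wedge\omega_{a_j}|^2,\\
E_j(v,v)&=\sum_{a_1,\dots,a_j}|v\wedge\omega_{a_1}\wedge\dots\wedge\omega_{a_j}|^2.
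\end{align*}
Both are built from contractions of the $j$-th exterior power of the curvature tensor, so they do not depend on the choice of the $\omega_a$. Up to a common positive constant, $L_j$ is the Lipschitz--Killing (or Gauss--Bonnet) curvature of degree $j$ in $R$, and $E_j$ is its Lovelock tensor. For example, $L_1=\frac12\Scal$ and $E_1=\frac12\Scal g-\Ric$. For a smooth family of metrics $g_t$ on a compact manifold one has the first variation formula
\begin{equation}\label{var}
\frac{d}{dt}\int_ML_j\,d{\rm vol}=\frac12\int_M\Big\la E_j,\frac{\partial g_t}{\partial t}\Big\ra\,d{\rm vol};
\end{equation}
see \cite{lo,la}. What matters for us is that $L_j\ge0$ and $E_j\ge0$ whenever $\mathcal R\ge0$.

We also need an algebraic fact.

\begin{lem}\label{rank}
If a Lie subalgebra $\mathfrak h\subset\mathfrak{so}(V)$ annihilates no nonzero vector, then it contains an element of rank at least $\frac23\dim V$.
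\end{lem}
\begin{proof}
Let $\mathfrak t\subset\mathfrak h$ be maximal abelian, and choose $\omega\in\mathfrak t$ on which no root, and no nonzero weight of $V$, vanishes. The sign of the eigenvalues of $-i\omega$ gives a decomposition $V\otimes\mathbb C=V_-\oplus V_0\oplus V_+$ and a choice of positive roots. Here $V_0$ is the zero weight space, and $\dim V_-=\dim V_+$ by complex conjugation.

Let $X_\alpha$ be a root vector for $\alpha>0$, so that its adjoint $X_\alpha^*$ is a root vector for $-\alpha$. Since $[X_\alpha,X_\alpha^*]\in\mathfrak t\otimes\mathbb C$ annihilates $V_0$, we have $|X_\alpha v|=|X_\alpha^*v|$ for $v\in V_0$. Thus a vector in $V_0$ killed by all the $X_\alpha$ is killed by $\mathfrak h$, and must vanish. The vectors $X_\alpha v$ lie in distinct weight spaces, so the map $V_0\to V_+$, $v\mapsto\sum_{\alpha>0}X_\alpha v$, is injective. Hence $\dim\ker\omega=\dim V_0\le\frac13\dim V$.
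\end{proof}

\begin{prop}\label{par}
Let $M^n$ be compact, with $\mathcal R\ge0$ and $L_j\equiv0$. Then $\tilde M^n$ has at least $n-3(j-1)$ linearly independent parallel vector fields.
\end{prop}
\begin{proof}
Let $g_t$ be the Ricci flow starting at the given metric. By Hamilton \cite[Section 8]{h}, the curvature operator $\mathcal R_t$ stays nonnegative, and for small $t>0$ its image is a Lie subalgebra $\mathfrak h_t$ invariant under parallel transport. By the Ambrose--Singer theorem, $\mathfrak h_t$ is the holonomy algebra of $g_t$. Formula \eqref{var} gives
$$\frac{d}{dt}\int_ML_j\,d{\rm vol}=-\int_M\la E_j,\Ric\ra\,d{\rm vol}\le0,$$
since both tensors are nonnegative. The integral of $L_j$ is nonnegative and vanishes at $t=0$, so $L_j\equiv0$ for all $t$. Therefore $\omega^j=0$ for each $\omega\in\mathfrak h_t$; that is, $\omega$ has rank at most $2(j-1)$.

Fix $p\in\tilde M$, and apply Lemma \ref{rank} to the orthogonal complement $V\subset T_p\tilde M$ of the vectors annihilated by $\mathfrak h_t$. We get $\dim V\le3(j-1)$. Thus the holonomy group of $(\tilde M,g_t)$, which is connected, fixes $n-3(j-1)$ orthonormal vectors at $p$. These converge along a sequence $t\to0$. Parallel transport around a fixed loop depends continuously on the metric, so the limit vectors are fixed by the holonomy group of $(\tilde M,g_0)$.
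\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume that $\mathcal R\ge0$ and that the conullity is at most $m$, and set $j=\lfloor m/2\rfloor+1$. At each point the $\omega_a$ lie in $\Lambda^2W$, where $W$ is the orthogonal complement of the nullity. Since $\dim W\le m<2j$, we have $L_j\equiv0$.

By Cheeger and Gromoll \cite{cg}, $\tilde M=Q^k\times\R^{n-k}$ with $Q^k$ compact and simply connected. Such a $Q^k$ has no nonzero parallel vector field, so Proposition \ref{par} yields $k\le3\lfloor m/2\rfloor$.

For a CN2 manifold $\mathcal R$ has rank at most one, so $\Scal\ge0$ implies $\mathcal R\ge0$. Hence $k\le3$, and $Q^k$ is a point, a 2-sphere or, by \cite[Theorem 1.2]{h}, a 3-sphere. Its metric is CN2 with nonnegative curvature because that of $\tilde M$ is.
\end{proof}

\section{Cone metrics on spherical space forms}\label{three}

Fix a space form $M=M(r_1,r_2,r_3)$ as in Section \ref{prelim}. We first construct an affine structure on the complement of three fibers. We then deform its holonomy into the isometry groups of the flat metrics
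$$g_\e=|dx|^2+\e^2dz^2,\qquad (x,z)\in\R^2\times\R,$$
and finally fill in the boundary tori. The index $i$ runs over $\Z$, and all data attached to the triangle below have period three.

The \emph{half-turn} about a nonvertical line $s$ is the map $p\mapsto2\operatorname{pr}_s(p)-p$, where $\operatorname{pr}_s$ is the $g_\e$-orthogonal projection. It is defined also for $\e=0$, and it depends smoothly on $(s,\e)$.

\subsection*{The collapsed structure}
Let $\Delta$ be a triangle whose angles $A_i$ satisfy \eqref{angles}. We place its vertices $v_i=(\cos\vartheta_i,\sin\vartheta_i)$ counterclockwise on the unit circle, so that $\vartheta_{i+1}-\vartheta_i=2A_{i+2}$. Let $f_i$ be the foot of the altitude on the side $v_iv_{i+1}$. These points divide $\Delta$ into the orthic triangle $\Delta_0=f_1f_2f_3$ and three corner triangles $K_i=f_{i-1}v_if_i$.

By elementary geometry, $K_i$ has area $|K_i|=|\Delta|\cos^2A_i$, and the segment from $f_{i-1}$ to $f_i$ has direction $Jv_i$, where $J$ is the rotation by $\pi/2$. This segment thus lies on a line $\la x,v_i\ra=\rho_i^0$. Since $f_i$ lies on the chord $v_iv_{i+1}$,
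\begin{equation}\label{rho}
\rho_i^0+\rho_{i+1}^0=1+\cos2A_{i+2}.
\end{equation}

Let $h$ be the vertical translation by $1$. Given $w\ne0$, call a curve in $\R^3$ \emph{Legendrian} if $dz+w\la Jx,dx\ra$ vanishes on it. Legendrian lifts of lines in $\R^2$ are straight lines. The lift of the counterclockwise boundary of a triangle $K$ drops by $2w|K|$.

Given $k\in\Z$, choose Legendrian lines $\ell_i$ over the lines $f_{i-1}f_i$, oriented by $Jv_i$, such that $\ell_{i+3}=h^k\ell_i$. Thus $\ell_i$ passes through a point $(\rho_i^0v_i,z_i)$ with slope $-w\rho_i^0$. Let $d_i$ be the height of $\ell_{i+1}$ minus that of $\ell_i$ over $f_i$. Going once around $\Delta_0$ shows that
\begin{equation}\label{close}
d_1+d_2+d_3=k+2w|\Delta_0|,
\end{equation}
and every triple satisfying \eqref{close} occurs. Define
\begin{equation}\label{tau}
\tau_i=d_{i-1}+d_i+4w|K_i|,\qquad\text{so that}\qquad \tau_1+\tau_2+\tau_3=2k+4w|\Delta|.
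\end{equation}

\begin{lem}\label{data}
We can choose $\Delta$, $w\neq0$, $k$ and the lines so that $0<d_i<1$, $\tau_i\equiv r_i \pmod 1$ and $\tau_1+\tau_2+\tau_3-2k=e$.
\end{lem}
\begin{proof}
Set $w=e/(4|\Delta|)$. The system $d_{i-1}^*+d_i^*=r_i-e\cos^2A_i$ has the solution
$$2d_i^*=r_i+r_{i+1}-r_{i+2}-e\,(\cos^2A_i+\cos^2A_{i+1}-\cos^2A_{i+2}),$$
and $\sum d_i^*=2w|\Delta_0|$. Since $e\ne0$, each $d_i^*$ is a nonconstant analytic function of the angles. So we can choose $\Delta$ in the open set \eqref{angles} such that no $d_i^*$ is an integer. Now take $n_i\in\Z$ with $d_i=d_i^*+n_i\in(0,1)$, and let $k=n_1+n_2+n_3$. Then \eqref{close} holds and $\tau_i=r_i+n_{i-1}+n_i$.
\end{proof}

We fix such a choice. Let $s_i$ be the Legendrian line over $v_iv_{i+1}$ which passes halfway between $\ell_i$ and $\ell_{i+1}$ over $f_i$. Its direction is the sum of the $g_0$-unit directions of these two lines. Hence the $g_0$-half-turn $\sigma_i$ about $s_i$ interchanges the oriented lines $\ell_i$ and $\ell_{i+1}$. The map $\sigma_i'=h\sigma_i$ is the half-turn about the line $s_i'$ obtained by raising $s_i$ by $1/2$.

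Let $\Delta'$ be $\Delta$ with small open disks about the vertices removed, and set $X=(\Delta'\times\R)/\la h\ra$. Each $\sigma_i$ induces an involution of the annulus in $\partial X$ over the side $v_iv_{i+1}$, and reverses the fibers. Let $N$ be the result of gluing two copies of $X$ along the three annuli by these involutions. It is a trivial circle bundle over a pair of pants, with boundary tori $T_i$ lying over the vertices $v_i$. It has an affine structure, since $\sigma_i$ is affine and interchanges the two sides of the vertical plane over $v_iv_{i+1}$. Exchanging the two copies of $X$ exhibits $N$ as a double cover of the affine orbifold $O$ obtained from $X$ by folding the annuli.

Because $d_i\notin\Z$, the lines $\ell_i$ determine three disjoint arcs in $X$, which miss the fixed points of the involutions. Since $\sigma_i\ell_i=\ell_{i+1}$, the resulting six arcs in $N$ form a single simple closed affine geodesic $c$. We denote its image in $O$ by $c$ as well.

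Next we describe the orbifold fundamental group $\Pi$ of $O\setminus c$. In the universal cover, fix a lift $U$ of the open prism $\operatorname{int}(\Delta_0)\times\R$. Let $U_i$ be the lift of $\operatorname{int}(K_i\cap\Delta')\times\R$ which is attached to $U$ along the strip between $\ell_i$ and $h\ell_i$. We normalize the developing map $\dev_0$ to be the inclusion on $U$, and we define the following deck transformations.
\begin{itemize}
\item $\bar h$ and $\bar h_i$ preserve $U$ and $U_i$ respectively, and act there as the unit vertical translation.
\item $\bar\mu_i=\bar h^{-1}\bar h_i$. This is the meridian of $c$ which leaves $U$ just below $\ell_i$ and returns just above it. As $U$ lies to the left of $\ell_i$, it winds around $\ell_i$ in the \emph{left-handed} sense.
\item $\bar\sigma_i$ and $\bar\sigma_i'$ are the involutions fixing the lifts of $s_i$ and $s_i'$ that border $U_i$. Thus $\bar\sigma_i'\bar\sigma_i=\bar h_i$.
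\end{itemize}
Increasing $i$ by three conjugates each of these by $\bar h^k$.

\begin{lem}\label{group}
With this convention, $\Pi$ is generated by $\bar h$, the $\bar\mu_i$ and the $\bar\sigma_i$, with defining relations
\begin{equation}\label{rel}
\bar\sigma_i^2=1,\qquad \bar\sigma_i\bar\mu_i\bar\sigma_i=\bar\mu_{i+1},\qquad(\bar h\bar\mu_i\bar\sigma_i)^2=1.
\end{equation}
The group $\pi_1(T_i)$ is generated by $\bar h_i$ and $\bar m_i=\bar\sigma_i'\bar\sigma_{i-1}'$. The Dehn filling of $N$ along the three curves $\bar m_i^{\alpha_i}\bar h_i^{-\alpha_i\tau_i}$ is $M$.
\end{lem}
\begin{proof}
The three arcs in the solid torus $X$ can be pushed disjointly across the corners into $\partial X$. So the fundamental group of their complement is free on $\bar h,\bar\mu_1,\bar\mu_2,\bar\mu_3$. The $i$-th annulus has two punctures, and its group is free on $\bar h,\bar\mu_i,\bar\mu_{i+1}$. Its folded quotient is a disk with one puncture and two cone points of order two, whose group $\Z_2*\Z_2*\Z$ is generated by $\bar\sigma_i,\bar\sigma_i',\bar\mu_i$. In this group $\bar h=\bar\sigma_i'\bar\sigma_i\bar\mu_i^{-1}$. Moreover $\bar\mu_{i+1}=\bar\sigma_i\bar\mu_i\bar\sigma_i$, since $\sigma_i$ preserves the orientation of $\R^3$ and takes the oriented line $\ell_i$ to $\ell_{i+1}$. Van Kampen's theorem now gives \eqref{rel}.

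Over $f_{i-1}$, the line $s_{i-1}'$ lies at height $(1-d_{i-1})/2\in(0,1)$ above $\ell_i$. Hence the lift fixed by $\bar\sigma_{i-1}'$ borders $U_i$, on the side opposite to that of $\bar\sigma_i'$. This gives the generators of $\pi_1(T_i)$.

In $\pi_1(N)$ the meridians are trivial and each $\bar h_i$ is the fiber $\bar h$. The $\bar m_i$ project to the standard boundary generators of the pair of pants, and $\bar m_3\bar m_2\bar m_1=\bar\sigma_3'\bar\sigma_0'=\bar h^{2k}$. So $\bar m_1\bar h^{-2k},\bar m_2,\bar m_3$ bound a section, and the filling is $M(\tau_1-2k,\tau_2,\tau_3)$. This is $M$ by Lemma \ref{data}.
\end{proof}

The holonomy $\hol_0$ of the affine structure sends $\bar h,\bar\sigma_i,\bar\mu_i$ to $h,\sigma_i,{\rm Id}$.

\subsection*{Deforming the holonomy}
We keep $\Delta$, $k$, $z_1$ and the numbers $\tau_i$ fixed, and let $y=(z_2,z_3,w)$ vary near its initial value $y^0$. For small $\e>0$ and real parameters $u_i,\rho_i$, $i=1,2,3$, we define the following objects in $(\R^3,g_\e)$.
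\begin{itemize}
\item $h$ is the rotation by $\omega=w\e^2$ about the $z$-axis, followed by $z\mapsto z+1$.
\item For $i=1,2,3$, $\ell_i$ is the line through $(\rho_iv_i,z_i)$ with direction $(Jv_i,\tan(\e u_i)/\e)$. For the other indices, $\ell_{i+3}=h^k\ell_i$.
\item $\mu_i$ is the right-handed rotation about $\ell_i$ by the small angle $\delta$ with $\tan(\delta/2)=\e w\tan(\omega/2)$. Observe that $\delta>0$ and $\delta=O(\e^3)$.
\item $\sigma_i$ is the half-turn interchanging the oriented lines $\ell_i$ and $\ell_{i+1}$. Its axis passes through the midpoint of their common perpendicular, in the direction of the sum of their unit directions.
\end{itemize}

All of these extend smoothly to $\e=0$. For $h$ and $\ell_i$ this is clear. The feet of the common perpendicular minimize a quadratic function whose Hessian is still positive definite at $\e=0$, since the two lines have transverse projections to $\R^2$. This takes care of $\sigma_i$. The linear part of $\mu_i$ is $I+O(\e^3)$ in the Euclidean coordinates $(x,\e z)$, and hence $I+O(\e^2)$ in the coordinates $(x,z)$. So $\mu_i\to{\rm Id}$, and the same holds uniformly for the rotations about $\ell_i$ by angles in $[-\delta,\delta]$.

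The first two relations in \eqref{rel} hold by construction. We now solve the third.

\begin{lem}\label{solve}
There are smooth functions $u_i,\rho_i$ of $(\e,y)$ near $(0,y^0)$ for which $(h\mu_i\sigma_i)^2={\rm Id}$ for all $i$, and such that $\rho_i=\rho_i^0$ and $u_i=-w\rho_i^0$ when $\e=0$.
\end{lem}
\begin{proof}
We use Study's dual quaternions in the coordinates $(x,\e z)$; see \cite{pw}. The scalars are the dual numbers $\R[\iota]$, where $\iota^2=0$. The oriented line through $p$ with unit direction $u$ is the dual unit vector $u+\iota\,p\times u$. The screw motion about a line $\ell$ with angle $\phi$ and translation length $t$ is the quaternion $\cos\frac{\phi+\iota t}2+\sin\frac{\phi+\iota t}2\,\ell$. Composition corresponds to multiplication, and the half-turns are the unit quaternions whose scalar part vanishes.

In these terms,
$$\ell_i=(-\cos\psi_i\sin\theta_i,\ \cos\psi_i\cos\theta_i,\ \sin\psi_i),$$
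where $\psi_i=\e u_i+\iota\rho_i$ and $\theta_i=\vartheta_i+\iota\e z_i$ for $i=1,2,3$, while $\psi_4=\psi_1$ and $\theta_4=\theta_1+2\pi+k(\omega+\iota\e)$. Up to invertible scalars,
$$h=1+b\,a,\qquad\mu_i=1+\tan(\delta/2)\,\ell_i,\qquad\sigma_i=\ell_i+\ell_{i+1},$$
where $a=(0,0,1)$ and
$$b=\tan\frac{\omega+\iota\e}2=\tan\frac\omega2\,\Big(1+\frac{\iota\e}{\sin\omega}\Big).$$
Hence $\tan(\delta/2)/b=\e w-\iota\,\omega/\sin\omega$. Dividing the scalar part of the product by $-b$, we find that $h\mu_i\sigma_i$ is a half-turn if and only if
\begin{multline*}
\sin\psi_i+\sin\psi_{i+1}+\Big(\e w-\frac{\iota\,\omega}{\sin\omega}\Big)\big(1+\la\ell_i,\ell_{i+1}\ra\big)\\
+\tan(\delta/2)\det(a,\ell_i,\ell_{i+1})=0.
\end{multline*}
The left hand side is smooth at $\e=0$, and its real part vanishes there. Divide the real part by $\e$ and keep the dual part. For $i=1,2,3$ this gives six smooth equations, which at $\e=0$ read
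\begin{align*}
u_i+u_{i+1}+w(1+\cos2A_{i+2})&=0,\\
\rho_i+\rho_{i+1}-(1+\cos2A_{i+2})&=0.
\end{align*}
This linear system is nonsingular, and by \eqref{rho} its solution is the one in the statement. The implicit function theorem applies. The relations for the other indices follow by conjugating with $h^k$.
\end{proof}

We have thus obtained homomorphisms $\hol_{\e,y}\colon\Pi\to\operatorname{Aff}(\R^3)$, depending smoothly on $(\e,y)$. They take values in the orientation preserving isometries of $g_\e$ for $\e>0$, and $\hol_{0,y^0}=\hol_0$. We denote the images of the elements of $\Pi$ by dropping the bars. It remains to make the filling curves act as rotations.

\begin{lem}\label{axes}
For small $\e>0$, the isometries $m_i$ and $h_i$ are screw motions about a common line $a_i$. As $(\e,y)\to(0,y^0)$, this line converges to the vertical line over $v_i$, and its $g_\e$-orthogonal plane converges to a nonvertical plane. Moreover, there is a smooth curve $y(\e)$ with $y(0)=y^0$ along which all three elements $m_i^{\alpha_i}h_i^{-\alpha_i\tau_i}$ fix their axes pointwise.
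\end{lem}
\begin{proof}
The axis $s_i'$ of $\sigma_i'=h\mu_i\sigma_i$ is the image of $({\rm Id}+\sigma_i')/2$, so it depends smoothly on $(\e,y)$. Let $a_i$ be the common perpendicular of $s_{i-1}'$ and $s_i'$. At $\e=0$ the projections of these two lines cross at $v_i$. Their directions therefore span a plane of the form $dz=\la\xi,dx\ra$, where $\xi$ is smooth in $(\e,y)$, and $a_i$ has direction $(-\e^2\xi,1)$. So $a_i$ extends smoothly to $\e=0$, where it is the vertical line over $v_i$.

The product $m_i=\sigma_i'\sigma_{i-1}'$ is a screw motion about $a_i$ by an angle close to $\pm2A_i$, which is not a multiple of $\pi$. Since $h_i$ commutes with $m_i$, it is also a screw motion about $a_i$.

Let $F_i(\e,y)$ be the displacement of $z$ along $a_i$ under $m_i$, divided by that under $h_i$. This is a smooth function, and we need to solve $F_i=\tau_i$. At $\e=0$ all our lines are Legendrian for the parameter $w$, and the height differences $d_i(y)$ are affine functions of $y$ satisfying \eqref{close}. The displacement under $h_i$ is then $1$. The displacement under $m_i$ is twice the height of $s_i'$ above $s_{i-1}'$ over $v_i$.

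Now $s_{i-1}'$ is at height $(1-d_{i-1})/2$ above $\ell_i$ over $f_{i-1}$, and $s_i'$ is at height $(1+d_i)/2$ above $\ell_i$ over $f_i$. Comparing heights around the triangle $K_i$ gives
$$F_i(0,y)=2\Big(\frac{1+d_i}2-\frac{1-d_{i-1}}2+2w|K_i|\Big)=d_{i-1}(y)+d_i(y)+4w|K_i|.$$
By \eqref{tau}, $F_i(0,y^0)=\tau_i$. The affine map $y\mapsto F(0,y)$ is injective. Indeed, the sum $\sum F_i=2k+4w|\Delta|$ determines $w$; then the $F_i$ determine the $d_i$, and these determine $z_2$ and $z_3$. The implicit function theorem now yields $y(\e)$.
\end{proof}

\subsection*{Filling in the link}
From now on let $\hol_\e=\hol_{\e,y(\e)}$.

\begin{proof}[Proof of Theorem \ref{C}]
Along each arc of $c$ consider the vertical planes perpendicular to its projection. These are matched by the gluing maps, and so they form a normal bundle of $c$ in $N$. Let $N_0$ be the complement in $N$ of a thin open tube formed by round disks in these planes, for some auxiliary bundle metric, and let $T_c$ be the new boundary torus. The group $\pi_1(N_0)$ has index two in $\Pi$. Lemma \ref{et} gives immersions $\dev_\e$, and the metrics $\dev_\e^*g_\e$ descend to flat metrics on $N_0$.

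We check the hypotheses of Lemma \ref{fill} for the four boundary tori. The holonomy of $T_i$ consists of screw motions about $a_i$. The holonomy of $T_c$ consists of screw motions about $\ell_1$, since it commutes with the rotation $\mu_1$, whose angle lies in $(0,\pi)$.

In each case, as $\e\to0$, the axis and its $g_\e$-orthogonal plane converge to a line and a complementary plane. For $\ell_1$ the limit plane is the normal plane used to define the tube. So the radial fields converge. At $\e=0$ the developed torus is either a vertical round cylinder about $v_i$ or the boundary of the tube about $\ell_1$. It avoids the axis, and the limit radial field is transverse to it and points into $N_0$. For small $\e$ these properties persist on a compact fundamental domain of the torus, and hence everywhere by equivariance.

We fill $T_c$ along $\bar\mu_1$ and $T_i$ along $\bar m_i^{\alpha_i}\bar h_i^{-\alpha_i\tau_i}$. These classes are primitive, and their holonomies fix the respective axes pointwise. By Lemmas \ref{fill} and \ref{group}, we obtain a Euclidean cone metric on $M$. It remains to compute the cone angles.

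On the plane orthogonal to $a_i$, the metric $g_\e$ converges to the positive definite form $|dx|^2$. So the angular coordinate about $a_i$ converges to the polar angle about $v_i$. With a suitable orientation of $a_i$,
\begin{equation}\label{phi}
\phi(\bar m_i)\to2A_i\qquad\text{and}\qquad\phi(\bar h_i)\to0\qquad\text{as }\e\to0.
\end{equation}
The cone angle $\Theta_i$ of the $i$-th filling thus tends to $2\alpha_iA_i$, which is less than $2\pi$ by \eqref{angles}.

For $T_c$, take a path in $\tilde T_c$ from a point $p$ to $\bar\mu_1p$. Its image under $\dev_\e$ runs from $\dev_\e(p)$ to $\mu_1\dev_\e(p)$. Close it up by rotating the endpoint about $\ell_1$ through the angle $-\delta$. The added arc shrinks to a point as $\e\to0$, so the closed loop converges to a left-handed meridian of the limit line. For small $\e$ it therefore has winding number $-1$ about $\ell_1$. This means that $\phi(\bar\mu_1)-\delta=-2\pi$. Hence the cone angle along $c$ is $2\pi-\delta<2\pi$.
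\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Smoothing the above cone metric as in Lemma \ref{smooth} gives a CN2 metric on $M$ with nonnegative curvature.

The linear parts of $h$ and $\mu_i$ are nontrivial rotations about different axes. So $h_i=h\mu_i$ is not a translation, and $\phi(\bar h_i)\ne0$. By \eqref{phi}, we have $0<|\phi(\bar h_i)|<\Theta_i$ for small $\e$. Thus the three singular fibers have nontrivial twist. In the smooth metric they are three distinct closed nullity geodesics in the nonflat set, each with nontrivial holonomy.

Suppose that this is a geometric graph manifold metric. Since $\tilde M=\Sph^3$ is irreducible, Theorem \ref{fz} applies. Each of the three geodesics then lies in one of at most two cylinders $(D\times\R)/\Z$, where it is the image of a line $\{x\}\times\R$. Let $\gamma$ be the isometry by which the generator acts on $D$, and let $l$ be the period of $x$ under $\gamma$. The holonomy of the geodesic is determined by the differential of $\gamma^l$ at $x$, so $\gamma^l\ne{\rm Id}$.

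A nontrivial orientation preserving isometry of $D$ is a conformal automorphism of the disk, and hence has at most one fixed point. Since $\gamma^l$ fixes both $x$ and $\gamma x$, it follows that $x$ is the unique fixed point of $\gamma$. So each cylinder contains at most one of the three geodesics, a contradiction. The last assertion of the theorem follows from \cite[Theorem B]{fz2}.
\end{proof}

\begin{rems*}
$a)$ For the Poincar\'e sphere $M(\frac12,-\frac13,-\frac15)$ we have $e=-\frac1{30}$. The formula in the proof of Lemma \ref{data} shows that no $d_i^*$ can be an integer, so every triangle satisfying \eqref{angles} can be used.

\smallskip

$b)$ For $n\ge4$, Theorem \ref{A} determines the universal cover, and Theorem \ref{B} shows that the product of any spherical 3-manifold with a compact flat manifold occurs. We do not determine which other quotients of $\Sph^3\times\R^{n-3}$ occur. Nor do we classify the metrics up to isometry, as was done in \cite{fz1} for geometric graph manifolds.
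\end{rems*}

\end{document}
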